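# Lattice points and the $q$-analogue of Gordon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof of Cherednik's theorem on the $(h+1)^n$-dimensional module of the double affine Hecke algebra at $k=-1-1/h$. The proof rests on one observation: each region of an arrangement of $n+1$ hyperplanes contains a point of the root lattice, and the bounded region contains exactly one. We also obtain explicit generators for the defining submodule, correct the uniqueness clause of the theorem, and deduce directly that the diagonal coinvariant ring has a quotient of dimension $(h+1)^n$.

## 1. Introduction

Let $W$ be an irreducible Weyl group of rank $n$ with Coxeter number $h$. Haiman [H] conjectured that its ring of diagonal coinvariants has a natural quotient of dimension $(h+1)^n$.

**Previous work.** Gordon [Go] proved the conjecture using the rational Cherednik algebra; see also [BEG]. His proof uses Knizhnik–Zamolodchikov monodromy, decomposition matrices of Hecke algebras at roots of unity, and a shift isomorphism.

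Cherednik [C2, Theorem 3.1] gave a $q$-analogue for the double affine Hecke algebra. This is the theorem we reprove. His proof takes the module from the theory of perfect representations [C1, Theorem 8.5], specializes $q$ to a root of unity, applies the representation theory of a finite Weyl algebra, and returns to generic $q$.

Griffeth [Gr] gave an elementary proof of the coinvariant theorem, by intertwining operators, for the groups $G(r,p,n)$ with $r>1$. Gordon and Griffeth [GG] extended that theorem to complex reflection groups. Constructions of the modules from affine Springer fibers appear in [VV, OY].

**What is new.** The new step is Lemma 2(2). A lattice point in a region forces every module with a weight in that region to contain the *regular* representation of the finite Hecke algebra. This replaces the passage through roots of unity. Together with a direct construction of the module, it gives a proof with no classification results, specialization, shift operators or case analysis. It also shows that the defining submodule is generated by the discriminant times certain symmetric polynomials in $X$ alone.

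The only facts we import about the double affine Hecke algebra are its polynomial representation and its duality isomorphism. Both hold for all parameters, and both are also used in [C2].

Several ingredients are old, and we prove what we need of them. Intertwiners and the resulting description of weights are standard [C1, R]. The dilated alcove appears in [S], and its relation to this module is described in type $A$ in [GMV]. The strategy of showing that the sign idempotent kills no relevant module is Gordon's.

**A correction.** Theorem 3.1 of [C2] says that the polynomial representation has a *unique* irreducible quotient. Taken literally, this is false already for $A_1$ (Remark 1). We prove the exact replacement: the quotient is unique up to twisting by characters of $P/Q$, and a normalization of the eigenvalues makes it unique. Every other assertion of that theorem is proved as stated.

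## 2. Notation and statement

### Alcoves

Let $R\subset\mathbb R^n$ be a reduced irreducible root system, with root lattice $Q$ and weight lattice $P$. Short roots have $(\alpha,\alpha)=2$. Put $\nu_\alpha=(\alpha,\alpha)/2$ and $\alpha^\vee=\alpha/\nu_\alpha$. Let $\rho$ be the half-sum of the positive roots and $\vartheta$ the highest short root. Then $\vartheta$ is the highest coroot and $(\rho,\vartheta)=h-1$.

An *affine coroot* is a function $x\mapsto(x,\alpha^\vee)+j$ with $\alpha\in R$ and $j\in\mathbb Z$. The simple ones are
$$a_0(x)=1-(x,\vartheta),\qquad a_i(x)=(x,\alpha_i^\vee)\quad(1\le i\le n).$$
Let $s_0,\dots,s_n$ be their reflections and $A=\{a_0>0,\dots,a_n>0\}$ the fundamental alcove. The group $\widetilde W=W\ltimes Q$ acts simply transitively on alcoves, and $\overline A$ meets each of its orbits exactly once. We have $\widehat W=W\ltimes P=\Pi\ltimes\widetilde W$, where $\Pi\cong P/Q$ is the stabilizer of $A$. Put
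$$c=1+1/h,\qquad \xi=\rho/h,\qquad \mathcal O=\widehat W\xi .$$
Note that $c\rho=\xi+\rho\in\mathcal O$.

### The algebra

Let $q$ be an indeterminate and $t_\alpha=q^{-c\nu_\alpha}$. This is the case $k=-1-1/h$ of [C2]. The ground ring $\Lambda$, denoted $\mathbb Q_{q,t}$ there, is generated over $\mathbb Q$ by the $t_\alpha^{\pm1/2}$ and the $q^{(b,b')}$ with $b,b'\in P$. Thus $\Lambda=\mathbb Q[z^{\pm1}]$ for a suitable root $z$ of $q$. Put $K=\mathbb Q(z)$.

Let $\mathcal X=K[P]$, with basis $X_b$ for $b\in P$. We evaluate its elements by $X_b(x)=q^{(b,x)}$, and $\widehat W$ acts by $(wf)(x)=f(w^{-1}x)$. For $x\in\mathcal O$ the value $X_b(x)$ is a power of $z$, because $q^{(b,c\rho)}=\prod_{\alpha>0}t_\alpha^{-(b,\alpha^\vee)/2}$. Put
$$X_{\alpha_0}=qX_\vartheta^{-1},\qquad t_0=t_\vartheta,\qquad t_i=t_{\alpha_i}\ (i\ge 1),\qquad \kappa_i=t_i^{1/2}-t_i^{-1/2}.$$

The double affine Hecke algebra $\mathbb H$ is generated by $\mathcal X$, $\Pi$ and $T_0,\dots,T_n$. The $T_i$ satisfy the braid relations, $\Pi$ permutes them as it permutes the $s_i$, and for $f\in\mathcal X$ and $\pi\in\Pi$,
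$$T_i^2=\kappa_iT_i+1,\qquad \pi f\pi^{-1}=\pi(f),\qquad T_if-s_i(f)T_i=\kappa_i\,\frac{s_i(f)-f}{X_{\alpha_i}-1}.\tag{1}$$
We write $\mathbb H_\Lambda$ for the same algebra over $\Lambda$. Reduced expressions define elements $T_w$ for $w\in\widehat W$. The commuting elements $Y_b$ are defined by $Y_{b+b'}=Y_bY_{b'}$ and $Y_b=T_b$ for dominant $b$.

We use the following two standard facts [C3, Chapter 3], [M, Chapters 3–4].

**Polynomial representation.** The algebra $\mathbb H$ acts on $\mathcal X$, with $\mathcal X$ acting by multiplication, $\Pi$ as above, and
$$T_i=t_i^{1/2}+C_i\,(s_i-1),\qquad C_i=\frac{t_i^{1/2}X_{\alpha_i}-t_i^{-1/2}}{X_{\alpha_i}-1}.\tag{2}$$
In this representation $Y_b(1)=q^{-(b,c\rho)}$.

**Duality.** Let $\mathbb H'$ be the algebra defined with $z^{-1}$ in place of $z$. There is a $K$-algebra isomorphism $\mathbb H'\to\mathbb H$ with $X_b\mapsto Y_b$, $Y_b\mapsto X_b$, and $T_i\mapsto T_i^{-1}$ for $1\le i\le n$.

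### The sign character

Let $\mathbf H$ be the finite Hecke algebra generated by $T_1,\dots,T_n$. It is spanned by the $T_w$ with $w\in W$. A *sign vector* in a module is a vector on which $\mathbf H$ acts by the character $\varpi_-:T_i\mapsto-t_i^{-1/2}$. Put
$$\Sigma=\sum_{w\in W}\varpi_-(T_w)T_w,\qquad e=\Sigma/\varpi_-(\Sigma).$$
The denominator is nonzero, since it equals $|W|$ at $z=1$. The idempotent $e$ projects any module onto its sign vectors. Finally, put
$$\Delta=\prod_{\alpha>0}\bigl(t_\alpha^{1/2}X_\alpha^{1/2}-t_\alpha^{-1/2}X_\alpha^{-1/2}\bigr)\in\Lambda[P],\qquad \mathfrak m=\{g\in\mathcal X^W: g(\xi)=0\}.$$

**Theorem.** *There is a submodule $J\subset\mathcal X$ such that $V=\mathcal X/J$ has the following properties.*

**(a)** *$V$ is absolutely irreducible, of dimension $(h+1)^n$. The $X_b$ act semisimply with simple joint spectrum, and so do the $Y_b$. All their eigenvalues are powers of $z$.*

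**(b)** *The sign vectors in $V$ form a line, spanned by the image of $\Delta$.*

**(c)** *Let $\mathcal I_o$ consist of the elements of $\mathbb H_\Lambda$ that commute with $T_1,\dots,T_n$ and kill the image of $\Delta$ in $V$. Then*
$$J=\mathbb H\,\mathcal I_o\,\Delta=\mathbb H\,\mathfrak m\,\Delta .$$

**(d)** *For a character $\chi:P/Q\to\overline K^\times$, let $J_\chi$ be the image of $\overline K\otimes J$ under $X_b\mapsto\chi(b)X_b$. The $J_\chi$ are distinct, and they are exactly the maximal submodules of $\overline K\otimes\mathcal X$. Every maximal submodule of $\mathcal X$ has the form $\mathcal X\cap J_\chi$. In particular, $V$ is the only irreducible quotient of $\mathcal X$ on which all eigenvalues of the $X_b$ in $\overline K$ are powers of $z$. If $P=Q$, it is the only irreducible quotient.*

**The integral form.** The theorem in [C2] is phrased in terms of torsion-free quotients of $\Lambda[P]$. These correspond bijectively to quotients of $\mathcal X$, by intersecting the kernel with $\Lambda[P]$. The one corresponding to $V$ is
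$$V_\Lambda=\Lambda[P]/(J\cap\Lambda[P]).$$
Thus (a), (b) and (d) give part (i) of [C2, Theorem 3.1], with uniqueness corrected. Intersecting (c) with $\Lambda[P]$ gives part (ii).

## 3. Two lemmas

### The arrangement

We have $a_j(\xi)=1/h$ for all $j$, and $\xi$ is the only point at which all the $a_j$ agree. Hence $\xi$ lies in $A$ and is fixed by $\Pi$. It follows that no affine coroot vanishes at a point of $\mathcal O$, and that each $x\in\mathcal O$ equals $w^{-1}\xi$ for a unique $w\in\widetilde W$. Put $A_x=wA$. Then $x\mapsto A_x$ is a bijection from $\mathcal O$ to the set of alcoves, and the neighbours of $A_x$ are the alcoves $A_{s_ix}$.

The only coroots of height congruent to $1$ modulo $h$ are the simple coroots and $-\vartheta$. Therefore, for an affine coroot $a$,
$$a(\xi)=c\iff a\in\{a_0+1,\dots,a_n+1\}.\tag{3}$$

Call the $n+1$ hyperplanes $a_j=-1$ *barriers*, and the connected components of their complement *regions*. The wall between $A_x=wA$ and $A_{s_ix}$ is the zero set of $a_i\circ w^{-1}$, whose value at $\xi$ is $a_i(x)$. So (3) gives
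$$\text{a barrier separates }A_x\text{ from }A_{s_ix}\iff a_i(x)=\pm c.\tag{4}$$

Let $D$ be the region where all $a_j>-1$, and put
$$S=\{x\in\mathcal O: A_x\subset D\}.$$
The simplex $D$ is the dilation of $A$ about $\xi$ by the factor $h+1$. Comparing volumes gives
$$|S|=(h+1)^n.$$
By (3), the affine coroots with value $c$ at $x=w^{-1}\xi$ are the functions $(a_j+1)\circ w$. Hence, for $x\in\mathcal O$,
$$x\in S\iff\text{every affine coroot }a\text{ with }a(x)=c\text{ is positive on }A.\tag{5}$$
In particular, $S$ is $\Pi$-stable. It contains $\xi$. It also contains $c\rho$, where the affine coroots with value $c$ are $a_0+h,a_1,\dots,a_n$.

**Lemma 1.** *Every region contains a point of $Q$, and $D\cap Q=\{0\}$.*

*Proof.* The $a_j$ take integer values on $Q$, so $D\cap Q=\overline A\cap Q=\{0\}$.

Any other region is defined by $a_j<-1$ for $j\in I$ and $a_j>-1$ for $j\notin I$, with $I$ nonempty. The set $I$ is proper, because a positive combination of the $a_j$ equals $1$. The linear parts of the $a_j$ satisfy only one linear relation, and its coefficients are positive. So there is a rational vector on which they are negative for $j\in I$ and positive for $j\notin I$. A suitable large multiple of this vector lies in both $Q$ and the region. ∎

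### Weights

For an $\mathbb H$-module $M$ and $x\in\mathcal O$, define the $X$-weight space and the $Y$-weight space by
$$M_x=\{v: X_bv=q^{(b,x)}v\ \text{ for all }b\},\qquad M^x=\{v: Y_bv=q^{-(b,x)}v\ \text{ for all }b\}.$$
Distinct points $x$ give distinct joint eigenvalues.

**Lemma 2.** *Let $M$ be an $\mathbb H$-module and $x\in\mathcal O$.*

1. *$\dim M_x$ depends only on the region containing $A_x$.*
2. *If $M_x\ne0$, then $M$ contains a free $\mathbf H$-module of rank one. In particular, $eM\neq0$.*
3. *If $M$ is generated by a vector in $M_x$, then $M=\bigoplus_{y\in\mathcal O}M_y$ and $\dim M_x\le|P/Q|$.*

*The same statements hold for $Y$-weight spaces.*

*Proof.* Put $\lambda=X_{\alpha_i}(x)$, which is not $1$. For $v\in M_x$ define
$$\Phi_iv=\Bigl(T_i+\frac{\kappa_i}{\lambda-1}\Bigr)v .$$
The last relation in (1) shows that $\Phi_iv\in M_{s_ix}$. By the quadratic relation, the composite $M_x\to M_{s_ix}\to M_x$ of two such maps is the scalar
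$$\Bigl(T_i+\frac{\kappa_i}{\lambda^{-1}-1}\Bigr)\Bigl(T_i+\frac{\kappa_i}{\lambda-1}\Bigr)=\frac{(\lambda-t_i)(\lambda-t_i^{-1})}{(\lambda-1)^2}.$$
This vanishes only when $a_i(x)=\pm c$. By (4), $\Phi_i:M_x\to M_{s_ix}$ is therefore bijective whenever $A_x$ and $A_{s_ix}$ lie in the same region.

(1) A region is convex, so any two of its alcoves are joined by a chain of neighbouring alcoves inside it.

(2) By Lemma 1, the region containing $A_x$ contains a point $p\in Q$. Since the region is open, it contains all the alcoves
$$p+u^{-1}A=A_{u(\xi-p)},\qquad u\in W.$$
By (1) we may choose $0\neq v\in M_{\xi-p}$. Applying $\Phi_1,\dots,\Phi_n$ repeatedly to $v$ gives nonzero vectors in $\mathbf Hv$ of each of the $|W|$ distinct weights $u(\xi-p)$. Since $\dim\mathbf H\le|W|$, the map $\mathbf H\to\mathbf Hv$ is bijective.

(3) We have $T_iM_y\subset M_y+M_{s_iy}$ and $\pi M_y=M_{\pi y}$. So $\bigoplus_{y\in\mathcal O}M_y$ is a submodule. It contains the generator $v$, and hence equals $M$.

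By the relations (1), the vectors $T_wv$ with $w\in\widehat W$ span $M$, and for $f\in\mathcal X$,
$$fT_wv\in f(wx)\,T_wv+\sum_{\ell(w')<\ell(w)}K\,T_{w'}v .$$
Thus $\dim M_x$ is at most the order of the stabilizer of $x$ in $\widehat W$. This order is $|P/Q|$, because $\widetilde W$ acts simply transitively on $\mathcal O$.

For $Y$-weight spaces, pull $M$ back to $\mathbb H'$ by duality. This turns $Y$-weight spaces into $X$-weight spaces and identifies the two finite Hecke algebras. ∎

## 4. Proof of the theorem

Lemma 2 and the proofs of (a)–(c) work unchanged over any extension field of $K$. Define
$$J=\{f\in\mathcal X: f(x)=0\text{ for all }x\in S\}.$$
By the Chinese remainder theorem, $V=\mathcal X/J$ is the algebra $K^S$ of functions on $S$.

### Proof of (a)

The ideal $J$ is $\Pi$-stable because $S$ is. For $f\in J$ and $x\in S$, formula (2) gives
$$(T_if)(x)=C_i(x)f(s_ix).$$
If $s_ix\in S$, the second factor vanishes. Otherwise $a_i(x)=\pm c$ by (4), and (5) excludes the minus sign. Then $X_{\alpha_i}(x)=t_i^{-1}$, so the first factor vanishes. Hence $J$ is a submodule.

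By construction, $V$ is the sum of the $(h+1)^n$ lines $V_x$ with $x\in S$. A nonzero submodule contains one of these lines, and hence all of them by Lemma 2(1). So $V$ is irreducible, over every extension of $K$.

The vector $1\in V$ has $Y$-weight $c\rho\in S$. By Lemma 2(1), $V^x\ne0$ for all $x\in S$. Since $\dim V=|S|$, these spaces are lines and their sum is $V$.

### Proof of (b)

We first check the standard identity
$$e\mathcal X=\Delta\,\mathcal X^W.\tag{6}$$
For $1\le i\le n$, formula (2) and the definition of $\Delta$ give
$$(T_i+t_i^{-1/2})f=C_i\,s_i(f)+s_i(C_i)\,f,\qquad \frac{s_i(\Delta)}{\Delta}=-\frac{s_i(C_i)}{C_i}.$$
So $f$ is a sign vector exactly when $f/\Delta$ is $W$-invariant. In that case $f\,w_0(\Delta)=w_0(f)\,\Delta$, where $w_0$ is the longest element of $W$. Up to units, $\Delta$ and $w_0(\Delta)$ are $\prod_{\alpha>0}(X_\alpha-t_\alpha^{-1})$ and $\prod_{\alpha>0}(X_\alpha-t_\alpha)$. These are coprime, because distinct positive roots are not proportional and $t_\alpha^2\ne1$. Hence $\Delta$ divides $f$, which proves (6).

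Next we show that $\Delta$ vanishes on $S\setminus W\xi$. Let $x=w^{-1}\xi\in S$ with $w\in\widetilde W\setminus W$. Then $w(0)$ is a nonzero point of $\overline D\cap Q$. By Lemma 1 it lies on a barrier $a_j=-1$. The affine coroot $(a_j+1)\circ w$ vanishes at $0$ and is positive on $A$, so it equals $(\,\cdot\,,\alpha^\vee)$ for some $\alpha>0$. Its value at $x$ is $c$. Thus $X_\alpha(x)=t_\alpha^{-1}$ and $\Delta(x)=0$.

On the other hand, $\Delta(\xi)\ne0$, because $(\xi,\alpha^\vee)<1<c$ for all $\alpha$. Therefore
$$\Delta\notin J,\qquad g\Delta\equiv g(\xi)\Delta\pmod J\quad\text{for all }g\in\mathcal X^W.\tag{7}$$
By (6) and (7), $eV$ is the line spanned by $\Delta$.

### Proof of (c)

By (6) and (7), $eJ=J\cap e\mathcal X=\mathfrak m\Delta$. Hence the module $M=J/\mathbb H\mathfrak m\Delta$ satisfies $eM=0$.

The module $\mathcal X$ is generated by $1\in\mathcal X^{c\rho}$. By Lemma 2(3), it is a sum of $Y$-weight spaces with weights in $\mathcal O$, and so is its subquotient $M$. Lemma 2(2) now forces $M=0$.

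The space $\mathfrak m$ is spanned by the elements $g-g(\xi)$ with $g\in\Lambda[P]^W$. These commute with $T_1,\dots,T_n$ by (1), so they lie in $\mathcal I_o$ by (7). Consequently
$$J=\mathbb H\mathfrak m\Delta\subset\mathbb H\mathcal I_o\Delta\subset J.$$

### Proof of (d)

Work first over $\overline K$. The ring automorphism $X_b\mapsto\chi(b)X_b$ commutes with $\widehat W$ and fixes each $X_{\alpha_i}$. It therefore commutes with $\Pi$ and the $T_i$, and so permutes submodules. Hence each $J_\chi$ is a maximal submodule. It is the ideal of the points
$$X_b\mapsto\chi(b)^{-1}q^{(b,x)},\qquad x\in S.\tag{8}$$
No nontrivial root of unity is a power of $z$, so the $J_\chi$ are distinct.

Now let $I_1,\dots,I_r$ be any distinct maximal submodules. They are pairwise comaximal ideals. By the Chinese remainder theorem, the direct sum $M$ of the $r$ quotients is generated by the image of $1$, which lies in $M^{c\rho}$. Each summand contributes a nonzero vector to $M^{c\rho}$. Lemma 2(3) gives $r\le|P/Q|$, so the $J_\chi$ are all the maximal submodules.

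Finally, let $I\subset\mathcal X$ be maximal over $K$. Then $\overline K\otimes I$ lies in some $J_\chi$, so $I=\mathcal X\cap J_\chi$ by maximality. Thus $\mathcal X/I$ is finite-dimensional and has the points (8) among its joint eigenvalues. These consist of powers of $z$ only when $\chi=1$, and then $I=J$. ∎

## 5. Diagonal coinvariants

As in [C2, §3], we now set $q=1$. Let $\mathbb Q[\mathsf x,\mathsf y]$ be the symmetric algebra of two copies of $P\otimes\mathbb Q$, with the diagonal action of $W$.

**Corollary (Gordon).** *The ring $\mathbb Q[\mathsf x,\mathsf y]$ has a $W$-stable ideal of codimension $(h+1)^n$ that contains every $W$-invariant polynomial without constant term.*

*Proof.* Let $L=\mathbb H_\Lambda\Delta\subset V$. It lies in $V_\Lambda\subset\Lambda^S$, and it spans $V$ by irreducibility. Since $\Lambda$ is a principal ideal domain, $L$ is free of rank $(h+1)^n$. So $\overline L=L/(z-1)L$ has dimension $(h+1)^n$. It is generated by the image $\delta$ of $\Delta$.

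At $z=1$, the defining relations show that $w\mapsto T_w$ is an action of $\widehat W$, that the $X_b$ commute with the $Y_{b'}$, and that $W$ permutes both families in the natural way. Since $W$ acts on $\delta$ by the sign character, $\delta$ generates $\overline L$ under the $X_b$ and $Y_b$ alone.

By (b), $\Sigma$ has rank one on $L$. It therefore has rank at most one on $\overline L$, where it acts as $\sum_w\operatorname{sgn}(w)\,w$. Hence the sign component of $\overline L$ is $\mathbb Q\delta$.

By (a), all eigenvalues of $X_b$ and $Y_b$ specialize to $1$. So $\mathsf x_b=\log X_b$ and $\mathsf y_b=\log Y_b$ are commuting nilpotent operators on $\overline L$, additive in $b$. We obtain a surjection
$$\mathbb Q[\mathsf x,\mathsf y]\to\overline L,\qquad f\mapsto f\delta,$$
whose kernel is a $W$-stable ideal. An invariant polynomial without constant term acts nilpotently and preserves the line $\mathbb Q\delta$. It therefore kills $\delta$. ∎

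Gordon also computes the Hilbert series and the $W$-character of his quotient. These are not part of [C2, Theorem 3.1], and we do not treat them.

## 6. Remarks

**1. Failure of literal uniqueness.** In type $A_1$, write $X=X_{\omega_1}$ for the fundamental weight $\omega_1$. Then $z=q^{1/4}$, and $J$ is the ideal generated by
$$F(X)=(X-q^{-1/4})(X-q^{1/4})(X-q^{3/4}).$$
The polynomial $F(-X)$ generates a second maximal submodule, already over $K$. Such pairs of rank-one modules appear in [CO] as $V^\pm_{2n+1}$.

**2. The normalization is the usual one.** The perfect representation is usually defined as the quotient of $\mathcal X$ by the radical of the evaluation pairing $\{f,g\}=(f(Y^{-1})g)(c\rho)$. This radical is a proper submodule. It contains $J$, because $J$ is a submodule and $c\rho\in S$. Since $J$ is maximal, the two coincide.
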